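\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Mal}{\mathsf{Mal}}
\newcommand{\Tors}{\mathsf{Tors}}
\DeclareMathOperator{\Centr}{Centr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
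\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cohomology classifies higher extensions]{Cohomology with arbitrary coefficients\\ classifies higher extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, relative to any Birkhoff subcategory of a finitely cocomplete exact Mal'tsev category, the $n$-fold central extensions of categorical Galois theory are the torsors under $n$-fold groupoids in that subcategory, and that such torsors are classified by non-abelian cohomology. In particular, cohomology with coefficients in any Beck module classifies higher extensions. Neither projectives nor a commutator condition are needed. We also compute the centralisation of an $n$-fold extension as a join of higher commutators indexed by the partitions of an $n$-element set. This gives explicit Hopf formulae in all degrees for all subvarieties of all semiabelian varieties. As an application, we determine exactly when a higher universal central extension exists.
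\end{abstract}

\keywords{Higher central extension, torsor, non-abelian cohomology, higher commutator, Hopf formula, Mal'tsev category}
\subjclass[2020]{18E13, 18E50, 18G50, 20J05}

\maketitle

\section*{Introduction}
In an abelian category, Yoneda's theory of extensions describes $\Ext^n(Z,A)$ for all $Z$, $A$ and $n$, whether or not there are projectives. Outside the additive world, a candidate for the role of Yoneda's $n$-step extensions comes from categorical Galois theory. Starting from Janelidze's double central extensions of groups~\cite{Jan}, a notion of $n$-fold central extension was developed relative to a Birkhoff subcategory $\B$ of a semiabelian category~\cite{EGV}, and later of an exact Mal'tsev category~\cite{Ev}. Two questions arise. Which extensions are central? And what classifies them?

For $\B$ the subcategory of abelian objects of a semiabelian category, Rodelo and Van der Linden~\cite{RV16,RV12} obtained an isomorphism
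\[
\Centr^n(Z,A)\cong\Ext^n(Z,A)
\]
between congruence classes of central $n$-extensions and cohomology with trivial coefficients. It requires a commutator condition, which follows from \emph{Smith is Huq} and fails, for instance, for loops. The theory of higher universal central extensions of Peschke and Van der Linden~\cite{PV} rests on this isomorphism and inherits its hypotheses. The introduction of~\cite{RV16} leaves open the case of a non-trivial module $A$, and observes that for non-abelian coefficients it is unclear how a theory could be built on this approach at all.

The key result of this paper, Theorem~\ref{thm:main}, settles these cases together. We define what it means for an $n$-extension over $Z$ to be a torsor under an $n$-fold groupoid $G$. In any exact Mal'tsev category with finite colimits we then establish a bijection
\[
\pi_0\Tors(Z,G)\xrightarrow{\quad\cong\quad}\HH(Z,G)
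\]
onto the non-abelian cohomology of $Z$ with coefficients in $G$. By Theorem~\ref{thm:central}, the $\B$-central $n$-extensions are precisely the torsors under $n$-fold groupoids in $\B$. When $G$ is a $Z$-module, being a torsor amounts to a Galois-theoretic property of the extension, and we obtain an interpretation of cohomology with arbitrary module coefficients; see~\ref{thm:abelian}. For trivial modules this gives the isomorphism of~\cite{RV16} with no commutator condition; see~\ref{cor:centr}.

The torsor description also answers the first question. Let $R_1,\dots,R_n$ be the kernel pairs of the initial arrows of an $n$-extension, and put $R_I=\bigwedge_{i\in I}R_i$. By Theorem~\ref{thm:partition}, the extension is centralised by dividing out
\[
\bigvee_{I_1\sqcup\dots\sqcup I_k=\{1,\dots,n\}}[R_{I_1},\dots,R_{I_k}]_\B .
\]
The brackets are defined directly from the reflector onto $\B$, without the tower of Galois structures. For abelianisation in a Mal'tsev variety they are Bulatov's higher commutators. In a semiabelian category there is a parallel formula with Higgins commutators, Theorem~\ref{thm:higgins}. It makes the denominator of the Hopf formulae of~\cite{EGV} explicit for every $\B$ and every $n$. Already for abelianisation, commutators of unbounded arity are needed; see~\ref{ex:sharp}.

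As an application we return to the universal central $n$-extensions of~\cite{PV}. There, existence is proved for $(n-1)$-acyclic objects under \emph{Smith is Huq}. Theorem~\ref{thm:uce} gives a necessary and sufficient condition in every semiabelian variety.

Several ingredients have precedents. Our torsors are cubical, non-abelian relatives of those of Duskin~\cite{Du} and Glenn~\cite{Gl}. The idea of detecting centrality on cubes with one vertex removed is due to~\cite{RV16}, in the case of abelianisation. A different non-inductive description of higher centrality is given in~\cite{ReV}, and the reflection of the $n$-fold kernel pair is used to compute homology in~\cite{AV}. The passage between simplicial objects and $n$-fold groupoids through d\'ecalage follows~\cite{BCD}. For abelianisation, commutator descriptions were known for $n\le2$~\cite{Gr04,EV,HV}, and for all $n$ under \emph{Smith is Huq}~\cite{RV12}. Nilpotent and solvable groups are treated in~\cite{EGV}. A manuscript entitled \emph{Higher centrality via Higgins commutators} is listed as in preparation in~\cite{SV19}. We have not seen it, and it may overlap with the abelianisation case of Theorem~\ref{thm:higgins}.

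\subsection*{Organisation of the Paper}
Section~\ref{sec:back} contains background and a lemma on idempotents. In Section~\ref{sec:tors} we identify central extensions with torsors. These are classified in Section~\ref{sec:nonab}, and Section~\ref{sec:ab} specialises to module coefficients. The commutator formulae are proved in Sections~\ref{sec:mal} and~\ref{sec:semi}. Section~\ref{sec:uce} deals with universal central extensions. Appendix~\ref{sec:app} supplies three simplicial lemmas for Section~\ref{sec:nonab}.

\section{Background on Higher Extensions}\label{sec:back}

Throughout, $\C$ is a Barr exact Mal'tsev category with finite colimits. Semiabelian categories and Mal'tsev varieties are examples, and so is every slice $\C/Z$. We fix $n\ge1$ and put $N=\{1,\dots,n\}$.

\subsection{Mal'tsev Categories}
We argue with elements, as Barr's metatheorem~\cite{Barr} allows. Thus existence is always meant up to passage to a regular epimorphism. We write $\Eq(f)$ for the kernel pair of $f$, and $\Delta$, $\nabla$ for the least and the greatest equivalence relation. The following facts are standard~\cite{BB,CKP,CPP,Gr99}.
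\begin{enumerate}[(M1)]
\item The equivalence relations on an object permute and form a modular lattice. Direct image along a regular epimorphism $q$ preserves equivalence relations and their joins, and $q^{-1}q(R)=R\vee\Eq(q)$.
\item If the components of a morphism of split epimorphisms are regular epimorphisms, then so is the comparison to the pullback.
\item A reflexive graph carries at most one groupoid structure. A morphism of reflexive graphs between groupoids is a functor, and a regular quotient of a groupoid is a groupoid.
\item Every simplicial object satisfies the Kan condition.
\end{enumerate}

\begin{lemma}\label{lem:idem}
Let $e$ be an idempotent endomorphism of $S$, and let $R$, $R'$ be equivalence relations on $S$ which are stable under $e$.
\begin{enumerate}[(i)]
\item If $q\colon S\to S'$ is a regular epimorphism and $qe=e'q$, then
\[q(R\wedge\Eq(e))=q(R)\wedge\Eq(e').\]
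\item $R\wedge(\Eq(e)\vee R')=(R\wedge\Eq(e))\vee(R\wedge R')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) One inclusion is clear. For the other, lift an element of $q(R)\wedge\Eq(e')$ to $(x,y)\in R$. Consider the morphisms $\alpha=q\times q$ and $\beta=e\times e$ on $R$. We have $\beta(x,y)=\beta(ex,ey)$ and $\alpha(ex,ey)=\alpha(ex,ex)$. Since $\Eq(\alpha)$ and $\Eq(\beta)$ permute, some $r\in R$ satisfies $\alpha(r)=\alpha(x,y)$ and $\beta(r)=(ex,ex)$. This $r$ is a lift in $R\wedge\Eq(e)$.

(ii) Put $E=\Eq(e)$. Applying (i) to $S\to S/R'$ gives $E\wedge(R\vee R')\le(E\wedge R)\vee R'$. By modularity, $E\wedge(R\vee R')=(E\wedge R)\vee(E\wedge R')$. In a modular lattice, three elements which satisfy one distributive law generate a distributive sublattice.
\end{proof}

\subsection{Birkhoff Subcategories}
Let $\B$ be a \defn{Birkhoff subcategory} of $\C$: full, reflective, and closed under subobjects and regular quotients. We write $T$ for the reflector and $\eta$ for the unit, and put $V(S)=\Eq(\eta_S)$. Every morphism $S\to S'$ maps $V(S)$ into $V(S')$, and a regular epimorphism maps it onto $V(S')$; see~\cite{JK}. An example is the subcategory $\Mal(\C)$ of objects with an internal Mal'tsev operation. In a semiabelian category $\X$ this is the abelian core $\Ab(\X)$.

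Suppose $e_1,\dots,e_k$ are commuting idempotents of $S$, and $q\colon S\to S'$ is a regular epimorphism with $qe_j=e_j'q$. Each $\Eq(e_j)$ is stable under each $e_i$. So repeated use of Lemma~\ref{lem:idem}(i) gives
\begin{equation}\label{eq:image}
\begin{gathered}
q\bigl(\textstyle\bigwedge_j\Eq(e_j)\bigr)=\bigwedge_j\Eq(e'_j),\\
q\bigl(V(S)\wedge\textstyle\bigwedge_j\Eq(e_j)\bigr)=V(S')\wedge\bigwedge_j\Eq(e'_j).
\end{gathered}
\end{equation}

\subsection{Extensions}
An \defn{$n$-extension over $Z$} is a contravariant functor $J\mapsto F_J$ on the subsets of $N$ such that $F_\emptyset=Z$ and
\[
F_J\to\lim_{I\subsetneq J}F_I
\]
is a regular epimorphism for every $J\ne\emptyset$. This agrees with the usual inductive definition by~\cite{EGoV}. These are the cubical extensions of~\cite{PV}; in a semiabelian category, adding kernels gives the corresponding diagram of short exact sequences.

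We call $X=F_N$ the \defn{top} of $F$, and put
\[
R_i=\Eq(X\to F_{N\setminus\{i\}}),\qquad R_I=\bigwedge_{i\in I}R_i .
\]
Thus $R_N$ is the kernel pair of $X\to\lim_{I\subsetneq N}F_I$. Replacing $X$ by any other object with a regular epimorphism to this limit gives another $n$-extension.

\subsection{Centrality}
We recall the inductive definition from~\cite{EGV,Ev}. A $0$-extension is an object, and it is central if it lies in $\B$. The central $(n-1)$-extensions are reflective among all $(n-1)$-extensions. View an $n$-extension $F$ as a morphism $f\colon F^1\to F^0$ of $(n-1)$-extensions in direction $n$. It is \defn{trivial} if the naturality square of the reflection unit at $f$ is a pullback. It is \defn{$\B$-central} if the projection $\Eq(f)\to F^1$, which is again an $n$-extension, is trivial. All pullbacks here are pointwise. By~\cite{Ev}, the $\B$-central $n$-extensions are exactly the coverings of categorical Galois theory.

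\section{Higher Central Extensions Are Torsors}\label{sec:tors}

\subsection{$n$-Fold Groupoids}
We identify an internal \defn{$n$-fold groupoid} with its object $G$ of $n$-dimensional cells. It carries source and target idempotents $s_i,t_i\colon G\to G$ for $i\in N$, with $s_it_i=t_i$ and $t_is_i=s_i$. It also carries $n$ compositions, which satisfy the interchange laws, and their inversions $r_i$. Operators with different indices commute. We write $s_J=\prod_{i\in J}s_i$, and similarly $t_J$ and $r_J$. By (M3), a morphism in $\C$ which commutes with all $s_i$ and $t_i$ is an $n$-fold functor. Two cells \defn{have the same horn} if they are related by
\[
H(G)=\bigwedge_{i\in N}\Eq(s_i).
\]

\subsection{The Groupoid of Cubes}
A \defn{cube} of an $n$-extension $F$ is a family $x=(x_J)_{J\subseteq N}$ of elements of $X$ with $(x_J,x_{J\cup\{i\}})\in R_i$ for all $J$ and $i$. The cubes form an $n$-fold groupoid $\square F$, with
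\[
(s_ix)_J=x_{J\setminus\{i\}},\qquad (t_ix)_J=x_{J\cup\{i\}}.
\]
The inversion $r_i$ reflects a cube in direction $i$. We write $\bar a$ for the constant cube at $a\in X$, and $p\colon\square F\to X$ for the split epimorphism $x\mapsto x_N$. Two cubes have the same horn when they agree at all vertices other than $N$. Hence
\begin{equation}\label{eq:horn}
H(\square F)\wedge\Eq(p)=\Delta,\qquad p(H(\square F))\le R_N .
\end{equation}
By (M3), the reflection $T\square F$ is an $n$-fold groupoid in $\B$.

\begin{definition}
Let $G$ be an $n$-fold groupoid in $\C/Z$. A \defn{$G$-cocycle} is an $n$-extension $F$ over $Z$ together with an $n$-fold functor $\tau\colon\square F\to G$ over $Z$. Let $x$ be a cube, and $g$ a cell with the same horn as $\tau x$. A \defn{filler} for $(x,g)$ is a cube $y$ with the same horn as $x$ and with $\tau y=g$. The cocycle is a \defn{$G$-torsor} if fillers always exist and are unique.

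Morphisms of cocycles are morphisms of extensions which are the identity on $Z$ and preserve $\tau$. The full subcategory of torsors is denoted $\Tors(Z,G)$. An $n$-fold groupoid $G$ in $\C$ is regarded as the $n$-fold groupoid $Z\times G$ in $\C/Z$.
\end{definition}

For $n=1$ a torsor is a discrete fibration $X\times_ZX\to G$, as usual.

\begin{theorem}\label{thm:central}
The $\B$-centralisation of an $n$-extension $F$ is obtained by dividing its top by
\[
\theta(F)=p\bigl(V(\square F)\wedge H(\square F)\bigr).
\]
Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is $\B$-central;
\item $V(\square F)\wedge H(\square F)=\Delta$;
\item $\eta\colon\square F\to T\square F$ makes $F$ a torsor;
\item $F$ carries a torsor structure under some $n$-fold groupoid in $\B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $V=V(\square F)$ and $H=H(\square F)$. By~\eqref{eq:horn}, condition (ii) means $\theta(F)=\Delta$. Also $\theta(F)\le R_N$, so dividing the top by $\theta(F)$ gives an $n$-extension $F'$. Cubes of $F'$ lift vertex by vertex, so $\square F\to\square F'$ is a regular epimorphism. By~\eqref{eq:image}, $\theta(F')$ is the image of $\theta(F)$, which is $\Delta$. As $\theta$ is functorial, $F'$ is the reflection of $F$ into the $n$-extensions satisfying~(ii). The first assertion therefore follows from (i)$\Leftrightarrow$(ii).

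We prove this equivalence by induction. For $n=0$ we have $\square F=X$ and $H=\nabla$, and it is clear. Let $n\ge1$. The $(n-1)$-extension $\Eq(f)$ has top $R_n$. Its object of cubes is $\square F$, with top vertex $p'(x)=(x_{N\setminus\{n\}},x_N)$. Hence
\[
\theta(\Eq(f))=p'\bigl(V\wedge\textstyle\bigwedge_{i<n}\Eq(s_i)\bigr).
\]
By induction, the reflection of $(n-1)$-extensions changes only the top. By (M2), the projection $\Eq(f)\to F^1$ is thus trivial if and only if $\theta(\Eq(f))\wedge\Eq(e)=\Delta$, where $e(a,b)=(a,a)$ on $R_n$. Since $p's_n=ep'$, Lemma~\ref{lem:idem}(i) identifies this meet with $p'(V\wedge H)$. As $H\wedge\Eq(p')=\Delta$, it is trivial exactly when (ii) holds.

Condition (ii) says that fillers for $\eta$ are unique. They always exist. Indeed, let $g$ have the same horn as $\eta x$. By~\eqref{eq:image} there is $(x',y')\in H$ with $\eta x'=\eta x$ and $\eta y'=g$. Since $V$ and $H$ permute, there is $y$ with $(x,y)\in H$ and $(y,y')\in V$. This proves (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is obvious. Finally, if $\tau$ is as in (iv), then $V\le\Eq(\tau)$ and $\Eq(\tau)\wedge H=\Delta$, which gives (ii).
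\end{proof}

The next construction is an $n$-dimensional form of the principal bundle attached to a \v Cech cocycle.

\begin{proposition}\label{prop:sharp}
There is a functor $F\mapsto F^\sharp$ from $G$-cocycles to $G$-torsors, together with a natural morphism of cocycles $F\to F^\sharp$.
\end{proposition}
\begin{proof}
\emph{Step 1: we make fillers exist.} Let $\widetilde F$ be $F$ with its top replaced by
\[
\widetilde X=\{(a,c)\in X\times G\mid s_ic=\tau\bar a\text{ for all }i\in N\}.
\]
The projection to $X$ is split by $a\mapsto(a,\tau\bar a)$, which gives a morphism $F\to\widetilde F$. A cube of $\widetilde F$ is a family $\tilde x=(x_J,c_J)_J$ in $\widetilde X$ with $x\in\square F$.

To $\tilde x$ we attach an array of cells $g_w$, indexed by $w\in\{-,0,+\}^N$. Let $w^-$ and $w^+$ be the sets of positions where $w$ is $-$ and $+$, and put
\[
g_w=\begin{cases}s_{w^-}t_{w^+}\tau x&\text{if some entry of $w$ is $0$,}\\ r_{w^-}c_{w^+}&\text{if $w$ is a corner.}\end{cases}
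\]
Adjacent cells of the first kind are clearly composable. Each inward face of a corner cell $g_w$ equals $\tau\overline{x_{w^+}}=s_{w^-}t_{w^+}\tau x$, which is also the adjacent face of its neighbour. So the array has a composite $\tilde\tau(\tilde x)$. If $c_J=\tau\overline{x_J}$ for all $J$, this composite is $\tau x$.

We check that $\tilde\tau$ commutes with $s_i$. Let $u$ be the composite of the layer $w_i=-$ of the array of $\tilde x$, so that $s_i\tilde\tau(\tilde x)=s_iu$. In the array of $s_i\tilde x$ this layer is unchanged, the layer $w_i=0$ consists of identities for direction $i$, and the layer $w_i=+$ is the image of the first layer under $r_i$. Hence $\tilde\tau(s_i\tilde x)$ is $u$ followed by its inverse, which is $s_iu$. The argument for $t_i$ is symmetric. By (M3), $\tilde\tau$ is a cocycle, and it extends $\tau$.

Now let $c_N=g_{(+,\dots,+)}$ vary through all cells with the same horn, keeping everything else fixed. This changes only the vertex $N$ of $\tilde x$. In any direction, composition with a fixed cell $b$ on the source side maps the horn class of a cell bijectively onto the horn class of the composite; the inverse map is composition with the inverse of $b$. Compose the array one direction at a time and apply this $n$ times. We find that $\tilde\tau(\tilde x)$ runs through its whole horn class. So fillers exist.

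\emph{Step 2: we make them unique.} Put $H=H(\square\widetilde F)$ and $\vartheta=p(H\wedge\Eq(\tilde\tau))$. By~\eqref{eq:horn}, dividing $\widetilde X$ by $\vartheta$ gives an $n$-extension $F^\sharp$. By modularity,
\[
H\wedge p^{-1}(\vartheta)=H\wedge\bigl((H\wedge\Eq(\tilde\tau))\vee\Eq(p)\bigr)=H\wedge\Eq(\tilde\tau).
\]
So $\tilde\tau$ is unchanged when the vertex $N$ of a cube is replaced by a $\vartheta$-related element. The same holds at every vertex, because $\tilde\tau$ commutes with the $r_i$. Changing one vertex at a time, we see that $\tilde\tau$ factors through the regular epimorphism $\square\widetilde F\to\square F^\sharp$. This gives a cocycle $\tau^\sharp$, for which fillers still exist.

Two cubes of $F^\sharp$ with the same horn lift to cubes of $\widetilde F$ with the same horn. If $\tau^\sharp$ agrees on them, then the top vertices of the lifts are $\vartheta$-related, so the two cubes are equal. Thus $F^\sharp$ is a torsor. Both steps are functorial.
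\end{proof}

\section{Cohomology Classifies Torsors: Non-Abelian Case}\label{sec:nonab}

\subsection{Cohomology}\label{subsec:coh}
Choose a universe in which $\C$ is small. We consider sheaves on $\C/Z$ for the topology generated by the regular epimorphisms, and identify $\C/Z$ with the representable sheaves. In particular, $Z$ is the terminal sheaf $1$.

For an $n$-fold groupoid $G$ in $\C/Z$, let $BG$ be the diagonal of its $n$-simplicial nerve $\Ner G$. The \defn{cohomology of $Z$ with coefficients in $G$} is the set
\[
\HH(Z,G)=[1,BG]
\]
of morphisms in the homotopy category of simplicial sheaves. We may replace $BG$ by the weakly equivalent codiagonal $WG$ recalled in~\ref{subsec:codiag}. This is a simplicial object in $\C/Z$, hence locally Kan by (M4).

A \defn{hypercover} is a simplicial sheaf $U$ whose matching maps $U_m\to U(\partial\Delta^m)$ are epimorphisms for all $m\ge0$. A morphism $y\colon U\to Y$ from a hypercover determines a class $[U,y]\in[1,Y]$. We use Verdier's hypercovering theorem in the following form; see~\cite{Br} and~\cite[\S2, Proposition~1.13]{MV}. \emph{If $Y$ is locally Kan, then every element of $[1,Y]$ is of the form $[U,y]$. Moreover, $[U_1,y_1]=[U_2,y_2]$ if and only if there are a hypercover $U$ and morphisms $v_k\colon U\to U_k$ such that $y_1v_1$ and $y_2v_2$ are joined by a chain of simplicial homotopies.}

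\begin{theorem}[Classification of torsors]\label{thm:main}
Let $\C$ be an exact Mal'tsev category with finite colimits, $Z$ an object, and $G$ an $n$-fold groupoid in $\C/Z$. There is a bijection, natural in $G$,
\[
\chi\colon\pi_0\Tors(Z,G)\xrightarrow{\ \cong\ }\HH(Z,G).
\]
\end{theorem}

Here an $n$-fold functor $G\to G'$ acts on torsors by composition, followed by $(-)^\sharp$.

\begin{proof}
Put $Y=WG$. During the proof we also allow cocycles on $n$-extensions of sheaves over $1$. By Lemma~\ref{lem:adj}, truncation $\tr$ sends hypercovers to such extensions, and it has a right adjoint $\Phi$. By Lemma~\ref{lem:dec}, morphisms $y\colon U\to Y$ from a hypercover correspond naturally to cocycles $\tau_y$ on $\tr U$.

Given a cocycle $(F,\tau)$, restrict $\tau$ along the counit $\tr\Phi F\to F$. The result is $\tau_y$ for a unique $y\colon\Phi F\to Y$, and we set $\chi(F,\tau)=[\Phi F,y]$. This class is natural in $G$ and invariant under morphisms of cocycles. The unit $U\to\Phi\tr U$ and a triangle identity show that
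\begin{equation}\label{eq:chi}
\chi(\tr U,\tau_y)=[U,y].
\end{equation}

\emph{Surjectivity.} Write a given class as $[U,y]$. Lemma~\ref{lem:rep} provides a morphism $F\to\tr U$ with $F$ an $n$-extension in $\C$. Restrict $\tau_y$ to $F$. By~\eqref{eq:chi} and Proposition~\ref{prop:sharp}, the torsor $F^\sharp$ has class $[U,y]$.

\emph{Injectivity.} Let $F_1$, $F_2$ be torsors with the same class, and let $(U_k,y_k)$ be the associated pairs, with $U_k=\Phi F_k$. Choose $U$, $v_1$, $v_2$ as in Verdier's theorem. The chain of homotopies is a morphism $U\to Y^L$, where $L$ is a finite zigzag of $1$-simplices with end points $0$ and $1$. The inclusion of $0$ in $L$ is a finite composite of pushouts of horn inclusions. As $Y$ is locally Kan, $\mathrm{ev}_0\colon Y^L\to Y$ is a local trivial fibration. Its pullback $U'=U_1\times_YY^L$ along $y_1$ is therefore a hypercover, and it lies in $\C/Z$. Let $y'\colon U'\to Y$ be evaluation at $1$. The constant homotopy and the given one yield morphisms over $Y$
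\[
(U_1,y_1)\longrightarrow(U',y')\longleftarrow(U,y_2v_2)\longrightarrow(U_2,y_2).
\]
Choose $F\to\tr U$ as in Lemma~\ref{lem:rep}. We obtain a zigzag of cocycles in $\C$,
\[
F_1\leftarrow\tr U_1\to\tr U'\leftarrow F\to\tr U_2\to F_2 .
\]
Applying $(-)^\sharp$, and using $F_k\to F_k^\sharp$, we connect $F_1$ with $F_2$ in $\Tors(Z,G)$.
\end{proof}

In a variety, the classification depends only on the derived reflection of $Z$.

\begin{corollary}\label{cor:derived}
Let $\B$ be a subvariety of a Mal'tsev variety $\C$, let $P\to Z$ be a cofibrant simplicial resolution, and let $G$ be an $n$-fold groupoid in $\B$. Then $\pi_0\Tors(Z,G)$ is in bijection with the set of homotopy classes of simplicial morphisms $TP\to WG$ in $\B$.
\end{corollary}
\begin{proof}
Both $WG$ and its path object lie in $\B$, so we may replace $TP$ by $P$. Hypercovers in $\C/Z$ are the trivial fibrations $U\to Z$ of Quillen's model structure. Each of them receives a morphism from $P$ over $Z$, unique up to homotopy. Thus a cocycle $F$ determines the homotopy class of a composite $y\colon P\to\Phi F\to WG$. This class is invariant under morphisms of cocycles, and $[P,y]=\chi(F)$. So the resulting map on $\pi_0\Tors(Z,G)$ is injective by Theorem~\ref{thm:main}. It is surjective, since the unit $P\to\Phi\tr P$ shows that $(\tr P,\tau_y)^\sharp$ is sent to the class of $y$.
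\end{proof}

\begin{example}[Groups]
An $n$-fold groupoid in groups is a cat$^n$-group, and every connected homotopy $(n+1)$-type is the classifying space of one~\cite{Lo,BCD}. So the pointed homotopy classes of maps from $K(Z,1)$ to an arbitrary connected $(n+1)$-type are classes of $n$-fold group extensions over $Z$ with a torsor structure. For $n=1$ and $G$ the crossed module $A\to\mathrm{Aut}(A)$, we recover Schreier's classification of extensions with non-abelian kernel $A$.
\end{example}

\section{Cohomology Classifies Torsors: Abelian Case}\label{sec:ab}

A \defn{$Z$-module} is an abelian group object $A$ of $\C/Z$. We view it as an $n$-fold groupoid in which all $s_i$ and $t_i$ are zero and every composition is addition. A cocycle $\tau\colon\square F\to A$ is then a torsor when it maps each horn class bijectively onto the corresponding fibre of $A$.

\begin{definition}
An $n$-extension over $Z$ is \defn{abelian} if, as an $n$-extension in $\C/Z$, it is central with respect to $\Mal(\C/Z)$.
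\end{definition}

Corollary~\ref{cor:abcomm} below expresses this property through commutators.

\begin{proposition}\label{prop:direction}
An $n$-extension $F$ is abelian if and only if it carries a torsor structure $\tau\colon\square F\to A$ under a $Z$-module. In that case every cocycle $\square F\to A'$ with values in a $Z$-module equals $u\tau$ for a unique module morphism $u\colon A\to A'$.
\end{proposition}
\begin{proof}
We work in $\C/Z$. The `if' part follows from Theorem~\ref{thm:central}. Suppose $F$ is abelian, and let $\eta\colon\square F\to G$ be the reflection into $\Mal(\C/Z)$. It is a torsor by the same theorem. The object $G$ has global support and an internal Mal'tsev operation. Hence an abelian group object $dG$, functorial in $G$, acts simply transitively on it~\cite{Bo}. An integral combination of elements of $G$ whose coefficients add up to zero defines an element of $dG$. Put
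\[
A=\bigcap_{i\in N}\Ker(ds_i)\le dG,\qquad\kappa(g)=\sum_{J\subseteq N}(-1)^{|J|}s_Jg .
\]
Pairing $J$ with $J\cup\{i\}$ shows that $\kappa$ takes values in $A$ and that $\kappa s_i=0$. Hence also $\kappa t_i=\kappa s_it_i=0$. The horn class of $g$ is $g+A$, and $\kappa(g+a)=\kappa(g)+a$. So $\kappa\eta$ is an $A$-torsor structure.

A cocycle with values in $A'$ factors as $\sigma\eta$, with $\sigma s_i=0$ for all $i$. Then $d\sigma(\kappa g)=\sum_J(-1)^{|J|}\sigma s_Jg=\sigma g$, so we may take for $u$ the restriction of $d\sigma$. It is unique since $\kappa\eta$ is a regular epimorphism. If $\sigma\eta$ is itself a torsor structure, then $u$ is invertible, as one sees on a horn class. So every torsor structure has the universal property.
\end{proof}

Thus an abelian $n$-extension determines its module functorially. We call this module its \defn{direction}. Consider abelian $n$-extensions over $Z$ whose direction is identified with a given $A$. As in Yoneda's theory, two of them are \defn{congruent} if they are connected by a zigzag of such extensions and of morphisms which induce the identity on $Z$ and on $A$.

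\begin{theorem}\label{thm:abelian}
For every $Z$-module $A$, the congruence classes of abelian $n$-extensions over $Z$ with direction $A$ correspond bijectively, and naturally in $A$, to the elements of the sheaf cohomology group $\HH^n(\C/Z,A)$. If $\C$ has enough projectives, this group is
\[
\Ext^n(Z,A)=\HH^n\Hom_{\C/Z}(P,A),
\]
where $P\to Z$ is a (semi)simplicial projective resolution.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:direction}, the set of congruence classes is $\pi_0\Tors(Z,A)$. By the Eilenberg--Zilber theorem, $BA$ is an Eilenberg--Mac Lane object $K(A,n)$. Hence $\HH(Z,A)=\HH^n(\C/Z,A)$ by~\cite{Br,MV}, and Theorem~\ref{thm:main} applies. Taking sections over a projective object is an exact functor on abelian sheaves. So the spectral sequence of the hypercover $P$ collapses, which gives the last assertion.
\end{proof}

In a variety this is Barr--Beck cohomology. For groups it is $\HH^{n+1}(Z,A)$, with an arbitrary action of $Z$ on $A$.

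\begin{proposition}\label{prop:trivial}
An abelian $n$-extension with direction $A$ is $\B$-central in $\C$ if and only if $A\to Z$ is a trivial extension with respect to $\B$.
\end{proposition}
\begin{proof}
By~\eqref{eq:image}, $\tau$ maps $V(\square F)\wedge H(\square F)$ onto $V(A)\wedge\Eq(A\to Z)$. Since $\Eq(\tau)\wedge H(\square F)=\Delta$, one of these relations is trivial if and only if the other is. Now use Theorem~\ref{thm:central} and (M2).
\end{proof}

Let $\X$ be semiabelian, and write $K_i=\Ker(X\to F_{N\setminus\{i\}})$. As in~\cite{RV16}, let $\Centr^n(Z,A)$ be the set of congruence classes of $\Ab(\X)$-central $n$-extensions over $Z$ in which $\bigcap_iK_i$ is identified with the abelian object $A$.

\begin{corollary}\label{cor:centr}
In every semiabelian category $\X$ there is a bijection, natural in $A$,
\[
\Centr^n(Z,A)\cong\HH^n(\X/Z,Z\times A).
\]
If $\X$ has enough projectives, then $\Centr^n(Z,A)\cong\Ext^n(Z,A)$.
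\end{corollary}
\begin{proof}
A central extension is a torsor under $Z\times G$ with $G$ in $\Ab(\X)$, so it is abelian by Theorem~\ref{thm:central}. Let $F$ be abelian with direction $D$. Then $\tau$ identifies $\bigcap_iK_i$, the horn class of the zero cube, with the kernel $A$ of $D\to Z$. Split epimorphisms in $\Ab(\X)$ are product projections, and abelianisation preserves products. So $D\to Z$ is a trivial extension exactly when $D$ is the trivial module $Z\times A$. Morphisms of trivial modules correspond to morphisms of their kernels. The claim now follows from~\ref{prop:trivial} and~\ref{thm:abelian}.
\end{proof}

Combining this with the homological Yoneda isomorphism~\cite[Theorem~4.3]{PV}, we find
\[
\Nat\bigl(\Centr^n(Z,-),E|_{\Ab(\X)}\bigr)\cong\LL_nE(Z)
\]
for every sequentially right exact functor $E$ from a semiabelian category with enough projectives to abelian groups.

\section{Centrality via Commutators: Mal'tsev Case}\label{sec:mal}

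\subsection{Higher Commutators}\label{subsec:comm}
Given equivalence relations $R_1,\dots,R_k$ on an object $X$, glue them along the diagonal to obtain
\[
S=R_1+_X\dots+_XR_k .
\]
Let $\rho\colon S\to X$ be the second projection on each summand. Let $e_j\colon S\to S$ be $(a,b)\mapsto(a,a)$ on $R_j$ and the identity on the other summands. We define
\begin{align*}
[R_1,\dots,R_k]&=\rho\bigl(\textstyle\bigwedge_j\Eq(e_j)\bigr),\\
[R_1,\dots,R_k]_\B&=\rho\bigl(V(S)\wedge\textstyle\bigwedge_j\Eq(e_j)\bigr).
\end{align*}
Both are preserved by regular images, by~\eqref{eq:image}.

The first bracket is a known one. For $k=2$ it vanishes exactly when $\rho$ factors through $R_1\times_XR_2$, that is, when $R_1$ and $R_2$ centralise each other. So it is the Smith--Pedicchio commutator~\cite{Ped}. In a Mal'tsev variety it is Bulatov's commutator~\cite{Bul}, by~\eqref{eq:image} and Opr\v sal's description in terms of forks~\cite{Op}. A categorical ternary commutator is studied in~\cite{SV21}.

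\begin{theorem}[Partition formula]\label{thm:partition}
For every Birkhoff subcategory $\B$ and every $n$-extension $F$,
\[
\theta(F)=\bigvee_{\{I_1,\dots,I_k\}}[R_{I_1},\dots,R_{I_k}]_\B,
\]
where the join runs over all partitions of $N$ into non-empty blocks. In particular, $F$ is $\B$-central if and only if all these commutators vanish.
\end{theorem}
\begin{proof}
Apply the construction of~\ref{subsec:comm} to the family of all $R_I$ with $\emptyset\ne I\subseteq N$. This gives $S$, $\rho$ and idempotents $e_I$. Define $c\colon S\to\square F$ on the summand $R_I$ by
\[
c_I(a,b)_J=\begin{cases}b&\text{if }I\subseteq J,\\a&\text{otherwise.}\end{cases}
\]
Then $pc=\rho$ and $s_ic=cE_i$, where $E_i=\prod_{I\ni i}e_I$.

\emph{Step 1: $c$ is a regular epimorphism.} Let $D$ be its image and $x$ a cube. List the subsets of $N$ so that each precedes its proper supersets. We show by induction that some element of $D$ agrees with $x$ on any given initial segment of the list. At $\emptyset$ a constant cube will do. Suppose $d\in D$ agrees with $x$ before $J\ne\emptyset$. For $i\in J$ we have $d_{J\setminus\{i\}}=x_{J\setminus\{i\}}$, so $(d_J,x_J)\in R_J$. The constant cube $\overline{d_J}\in D$ agrees with $d$ at $J$, and with $c_J(d_J,x_J)\in D$ before $J$. Equivalence relations on $D$ permute. Hence some element of $D$ agrees with $d$ before $J$ and with $c_J(d_J,x_J)$ at $J$, as required.

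\emph{Step 2: we expand.} By Step 1 and~\eqref{eq:image},
\[
\theta(F)=\rho\bigl(V(S)\wedge\textstyle\bigwedge_i\Eq(E_i)\bigr).
\]
Commuting idempotents satisfy $\Eq(ee')=\Eq(e)\vee\Eq(e')$, because $x$ and $ex$ are $\Eq(e)$-related. So $\Eq(E_i)=\bigvee_{I\ni i}\Eq(e_I)$. All relations involved are stable under all $e_I$, so Lemma~\ref{lem:idem}(ii) lets us distribute the meets over the joins:
\[
\theta(F)=\bigvee_\gamma\theta_\gamma,\qquad\theta_\gamma=\rho\bigl(V(S)\wedge\textstyle\bigwedge_i\Eq(e_{\gamma(i)})\bigr).
\]
Here $\gamma$ runs over the functions which assign to each $i\in N$ a subset $\gamma(i)\ni i$.

\emph{Step 3: we reduce to partitions.} For a partition $\pi$, let $S_\pi$ be the object used to define $[R_P:P\in\pi]_\B$. Given $\gamma$, let $\pi$ be the partition of $N$ into the fibres of $\gamma$. On a block $P$ the function $\gamma$ takes a value $\gamma(P)\supseteq P$. Define $\varphi\colon S\to S_\pi$ by the inclusions $R_{\gamma(P)}\le R_P$, and by the second projection to $X$ on all other summands. Then $\varphi e_{\gamma(P)}=e_P\varphi$, and $\varphi$ commutes with $\rho$. Hence $\theta_\gamma\le[R_P:P\in\pi]_\B$.

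Conversely, given $\pi$, let $\gamma(i)$ be the block containing $i$. The canonical morphism $S_\pi\to S$ commutes with $\rho$ and with the $e_P$. Hence $[R_P:P\in\pi]_\B\le\theta_\gamma$.
\end{proof}

\begin{corollary}\label{cor:abcomm}
Let $n\ge2$. An $n$-extension is abelian if and only if
\[
[R_{I_1},\dots,R_{I_k}]=\Delta
\]
for all partitions of $N$ into $k\ge2$ blocks. It is $\Mal(\C)$-central if and only if, in addition, $[R_N,\nabla]=\Delta$.
\end{corollary}
\begin{proof}
Take $\B=\Mal(\C)$ and $k\ge2$ in~\ref{subsec:comm}, and let $m$ be the Mal'tsev operation of $TS$. Checking on each summand gives
\begin{equation}\label{eq:trick}
\eta_S=m(\eta_Se_1,\eta_Se_1e_2,\eta_Se_2).
\end{equation}
So $\Eq(e_1)\wedge\Eq(e_2)\le V(S)$, and the subscript $\B$ may be dropped. The one-block term vanishes when $X\to X/R_N$ is central, which means $[R_N,\nabla]=\Delta$ by~\cite{Gr04}. This describes the $\Mal(\C)$-central extensions.

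Now apply this description in $\C/Z$. The commutators are the same, but $\nabla$ becomes $\Eq(X\to Z)$. This relation equals $\bigvee_iR_i$, since all squares of $F$ are pushouts. The binary commutator preserves joins~\cite{Ped}, so $[R_N,\bigvee_iR_i]\le\bigvee_i[R_{N\setminus\{i\}},R_i]$. The one-block condition is therefore redundant.
\end{proof}

\section{Centrality via Commutators: Semiabelian Case}\label{sec:semi}

Now let $\C=\X$ be semiabelian. Equivalence relations correspond to normal subobjects, compatibly with meets and regular images. We write $\langle S\rangle=\Ker(\eta_S)$, and $\Theta(F)$ for the normal subobject corresponding to $\theta(F)$. Put $K_I=\bigcap_{i\in I}K_i$, with $K_\emptyset=X$.

\subsection{Higgins Commutators}\label{subsec:higgins}
Let $(M_\alpha)_{\alpha\in\Lambda}$ be a finite family of subobjects of $X$, with sum $S$ and canonical morphism $\rho\colon S\to X$. Let $e_\alpha$ be the idempotent of $S$ which kills $M_\alpha$ and fixes the other summands. The \defn{co-smash product} of the family is $\bigcap_\alpha\Ker(e_\alpha)$. Its image in $X$ is the \defn{Higgins commutator} $[M_\alpha:\alpha\in\Lambda]$; see~\cite{HV}. We also put
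\[
[M_\alpha:\alpha\in\Lambda]_\B=\rho\bigl(\langle S\rangle\cap\textstyle\bigcap_\alpha\Ker(e_\alpha)\bigr).
\]
Both commutators can only grow when an entry is enlarged, or when several entries are replaced by a single entry $X$. Indeed, the evident morphism between the sums restricts to the co-smash products.

\begin{lemma}\label{lem:split}
Given $\Lambda_1,\dots,\Lambda_m\subseteq\Lambda$, put $E_j=\prod_{\alpha\in\Lambda_j}e_\alpha$. Then
\[
\rho\bigl(\langle S\rangle\cap\textstyle\bigcap_j\Ker(E_j)\bigr)=\bigvee_\Gamma[M_\alpha:\alpha\in\Gamma]_\B,
\]
where $\Gamma$ runs over the subsets of $\Lambda$ which meet every $\Lambda_j$. The same holds with $\langle S\rangle$ and the subscript $\B$ omitted.
\end{lemma}
\begin{proof}
The subobject $Q=\langle S\rangle\cap\bigcap_j\Ker(E_j)$ is stable under each $e_\alpha$. By protomodularity, a stable subobject is the join of the part killed by $e_\alpha$ and the part fixed by $e_\alpha$. Both parts are stable again. Iterating, we get $Q=\bigvee_{\Gamma\subseteq\Lambda}(Q\cap D_\Gamma)$, where $D_\Gamma$ is the co-smash product inside the partial sum $S_\Gamma$.

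If $\Gamma$ misses $\Lambda_j$, then $E_j$ fixes $D_\Gamma$, so $Q\cap D_\Gamma=0$. Otherwise every $E_j$ kills $D_\Gamma$, and $Q\cap D_\Gamma=\langle S\rangle\cap D_\Gamma$. This equals $\langle S_\Gamma\rangle\cap D_\Gamma$, because $S_\Gamma$ is a retract of $S$. Now apply $\rho$. The proof without $\langle S\rangle$ is identical.
\end{proof}

\begin{theorem}\label{thm:higgins}
For every Birkhoff subcategory $\B$ of a semiabelian category and every $n$-extension $F$,
\[
\Theta(F)=\bigvee_{\{I_1,\dots,I_k\}}\bigl([K_{I_1},\dots,K_{I_k}]_\B\vee[K_{I_1},\dots,K_{I_k},X]_\B\bigr),
\]
where the join runs over the partitions of $N$ into non-empty blocks.
\end{theorem}
\begin{proof}
Let $S$ be the sum of all $K_I$ with $I\subseteq N$. Define $c\colon S\to\square F$ by $a\mapsto\bar a$ on $K_\emptyset$, and by $a\mapsto c_I(0,a)$ on the other $K_I$. By protomodularity, $R_I$ is generated by the diagonal and $0\times K_I$. So $c$ is a regular epimorphism, by Step 1 in the proof of~\ref{thm:partition}. With $E_i=\prod_{I\ni i}e_I$ we have $s_ic=cE_i$ and $pc=\rho$. Hence~\eqref{eq:image} gives
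\begin{equation}\label{eq:Theta}
\Theta(F)=\rho\bigl(\langle S\rangle\cap\textstyle\bigcap_i\Ker(E_i)\bigr).
\end{equation}
By Lemma~\ref{lem:split}, this is the join of the $[K_I:I\in\Gamma]_\B$ over all sets $\Gamma$ of subsets with union $N$. The terms in the statement are among these.

Conversely, given such a $\Gamma$, choose $\gamma(i)\in\Gamma$ containing $i$ for each $i$, and partition $N$ into the fibres $P$ of $\gamma$. Enlarge each $K_{\gamma(P)}$ to $K_P$, and replace the remaining entries, if there are any, by a single $X$. By~\ref{subsec:higgins}, this bounds $[K_I:I\in\Gamma]_\B$ by a term of the statement.
\end{proof}

An \defn{$n$-presentation} of $Z$ is an $n$-extension over $Z$ with $F_J$ projective for all $J\ne\emptyset$. In a semiabelian variety, \cite[Theorem~8.1]{EGV} expresses the comonadic derived functor $\LL_nT(Z)$ as $(K_N\cap\langle X\rangle)/\Theta(F)$ for such an $F$. Hence:

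\begin{corollary}[Hopf formulae]
Let $T$ be the reflector from a semiabelian variety onto any subvariety $\B$. For every $n$-presentation of $Z$,
\[
\LL_nT(Z)\cong\frac{K_N\cap\langle X\rangle}{\bigvee_{\{I_1,\dots,I_k\}}\bigl([K_{I_1},\dots,K_{I_k}]_\B\vee[K_{I_1},\dots,K_{I_k},X]_\B\bigr)} .
\]
\end{corollary}

\begin{example}[Abelianisation]\label{ex:sharp}
Let $\B=\Ab(\X)$. As in~\eqref{eq:trick}, the subscript may be dropped from brackets with at least two entries. The term $[K_N]_\B=[K_N,K_N]$ is contained in $[K_N,X]$. So $\Theta(F)$ is the join of the Higgins commutators $[K_{I_1},\dots,K_{I_k}]$, where $k\ge2$ and the $I_j$ are disjoint sets with union $N$, at most one of them empty. For $n=2$ this is the formula of~\cite{HV}. For $n=3$ it reads
\[
[K_N,X]\vee[K_1,K_2,K_3]\vee[K_1,K_2,K_3,X]\vee\bigvee_{i}\bigl([K_i,K_{N\setminus\{i\}}]\vee[K_i,K_{N\setminus\{i\}},X]\bigr).
\]

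None of these terms can be omitted, for any $n$. Fix a family $I_1,\dots,I_k$ as above, and consider the variety of vector spaces with one $k$-linear operation $w$. Let $X$ have basis $u_1,\dots,u_k,z$, with $w(u_1,\dots,u_k)=z$ and $w$ zero on all other tuples of basis vectors. For $i\in I_j$, let $K_i$ be the ideal spanned by $z$ and $u_j$. Put $F_J=X/\sum_{i\notin J}K_i$. As a cube of vector spaces, $F$ is a direct sum of cubes which are one-dimensional at the supersets of a fixed set and zero elsewhere. So it is an $n$-extension.

A co-smash product in this variety is spanned by the monomials which involve every summand. Hence a term $[K_{J_1},\dots,K_{J_l}]$ of the join is non-zero exactly when there is a surjection $\sigma\colon\{1,\dots,k\}\to\{1,\dots,l\}$ with $J_{\sigma(j)}\subseteq I_j$ for all $j$. The sets $J_{\sigma(j)}$ then cover $N$, and the $I_j$ are disjoint, so $J_{\sigma(j)}=I_j$ for all $j$. Thus $[K_{I_1},\dots,K_{I_k}]$ is the only non-zero term.
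\end{example}

The same method applies to nilpotency. Compare~\cite{GGV}, where central extensions relative to nilpotent objects are described by iterated Huq commutators in algebraically coherent categories.

\begin{corollary}
Let $c\ge1$, and let $\B$ be the Birkhoff subcategory of a semiabelian category given by $\langle X\rangle=[X,\dots,X]$, with $c+1$ entries. Then $\Theta(F)$ is the join of the Higgins commutators $[K_{I_1},\dots,K_{I_m}]$ with $m>c$ and $I_1\cup\dots\cup I_m=N$.
\end{corollary}
\begin{proof}
Take $S$ as in~\eqref{eq:Theta}. Let $S'$ be the sum of $c+1$ copies of $S$, and $D\le S'$ the co-smash product of these copies. The codiagonal $S'\to S$ maps $D$ onto $\langle S\rangle$. Let $E_i'$ act as $E_i$ on each copy. By Lemma~\ref{lem:idem}(i) and~\eqref{eq:Theta}, $\Theta(F)$ is the image of $D\cap\bigcap_i\Ker(E'_i)$ in $X$. Regard $S'$ as a sum of objects $K_I$ and apply Lemma~\ref{lem:split}. Every $\Gamma$ which occurs meets each of the $c+1$ copies, and its index sets cover $N$. This gives one inclusion.

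Conversely, map $K_{I_1}+\dots+K_{I_m}$ to $\square F$ as in the proof of~\ref{thm:higgins}. The co-smash product lands in $\langle\square F\rangle$, since $m>c$. It lands in each $\Ker(s_i)$, since $i$ belongs to some $I_j$. Now apply $p$.
\end{proof}

\section{Universal Central Extensions}\label{sec:uce}

Let $\X$ be a semiabelian variety, and $T\colon\X\to\R$ the reflector onto a subvariety of its abelian core. By~\ref{thm:central} and~\ref{prop:trivial}, the $\R$-central $n$-extensions are the $\Ab(\X)$-central ones with $K_N$ in $\R$. Following~\cite{PV}, such an extension over $Z$ is \defn{universal} if its class is a universal element of the functor $\Centr^n(Z,-)|_\R$.

\begin{theorem}[Existence of universal central extensions]\label{thm:uce}
Let $P\to Z$ be a simplicial projective resolution, and let $C$ be the chain complex associated to $TP$. Then $Z$ has a universal $\R$-central $n$-extension if and only if $\Coker(d_n\colon C_n\to C_{n-1})$ is projective in $\R$. In that case the extension has $K_N\cong\LL_nT(Z)$.
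\end{theorem}
\begin{proof}
By Corollary~\ref{cor:centr}, the functor in question is $M\mapsto\HH^n\Hom_\R(C,M)$. The objects $C_k$ are projective in the module category $\R$. Put $Q=\Coker(d_n)$ and $B=\Img(d_n)$.

If $Q$ is projective, then $B$ is a direct summand of $C_{n-1}$, hence projective. So $\Coker(d_{n+1})\cong\HH_nC\oplus B$. The $n$-cocycles form $\Hom(\HH_nC\oplus B,M)$, and the coboundaries form the summand $\Hom(B,M)$. Thus the functor is represented by $\HH_nC=\LL_nT(Z)$.

Conversely, if the functor is representable, then it preserves monomorphisms. So does its subfunctor
\[
\Coker\bigl(\Hom(C_{n-1},-)\to\Hom(B,-)\bigr)=\Ext^1_\R(Q,-).
\]
This subfunctor vanishes on injectives, and every module embeds in an injective one. Hence it is zero, and $Q$ is projective.
\end{proof}

If $\LL_iT(Z)=0$ for $i<n$, then $C$ is split exact below degree $n$ and the criterion holds. So~\cite[Theorem~6.7]{PV} is valid in every semiabelian variety, that of loops included.

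\begin{example}[Groups]
For groups and abelianisation, $Q$ is the direct sum of $\HH_n(Z,\mathbb Z)$ and a free abelian group. So a group $Z$ has a universal central $n$-extension in the above sense if and only if $\HH_n(Z,\mathbb Z)$ is free abelian. In particular, `torsion free' in~\cite[Example~6.10]{PV} should be read as `free'. The case $Z=\mathbb Q$, $n=1$ shows the difference.
\end{example}

\appendix
\section{Simplicial Considerations}\label{sec:app}

We work with the sheaves of~\ref{subsec:coh}, and all $n$-extensions are over $1$. For a simplicial sheaf $U$ and a finite simplicial set $K$, let $U(K)$ be the sheaf of maps $K\to U$. It is a finite limit of sheaves $U_m$. If $U$ is a hypercover, then $U(L)\to U(K)$ is an epimorphism for every inclusion $K\subseteq L$ of finite simplicial sets.

\subsection{Truncation}
Let $\mathcal P$ be the poset of non-empty subsets of $N$. An $n$-extension over $1$ may be regarded as a contravariant functor on $\mathcal P$. Sending $J$ to the simplex $\Delta^J$ on the ordered set $J$ defines a functor from $\mathcal P$ to the simplex category. Let $\tr$ be restriction along this functor, and $\Phi$ its right adjoint:
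\[
(\tr U)_J=U(\Delta^J),\qquad(\Phi F)_m=\Nat(\tr\Delta^m,F).
\]

\begin{lemma}\label{lem:adj}
The functors $\tr$ and $\Phi$ restrict to an adjunction between hypercovers and $n$-extensions of sheaves. Both send diagrams in $\C/Z$ to diagrams in $\C/Z$.
\end{lemma}
\begin{proof}
The last assertion holds because only finite limits occur. If $U$ is a hypercover, then $\tr U$ is an $n$-extension, since $\lim_{I\subsetneq J}U(\Delta^I)=U(\partial\Delta^J)$.

Let $F$ be an $n$-extension. As $\tr$ preserves colimits, the $m$-th matching map of $\Phi F$ is $\Nat(\tr\Delta^m,F)\to\Nat(\tr\partial\Delta^m,F)$. Adjoin the finitely many missing elements to $\tr\partial\Delta^m$ one at a time, in order of increasing $|J|$. Each step is a pushout of $\partial h_J\subseteq h_J$, where $h_J$ is the presheaf on $\mathcal P$ represented by $J$, and $\partial h_J$ omits its single element at $J$. So the matching map is a composite of pullbacks of the epimorphisms $F_J\to\lim_{I\subsetneq J}F_I$.
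\end{proof}

\subsection{The Codiagonal}\label{subsec:codiag}
Write $*$ for the join of simplicial sets. The total d\'ecalage of $U$ is the $n$-simplicial sheaf
\[
(\Dec U)_{m_1,\dots,m_n}=U(\Delta^{m_1}*\dots*\Delta^{m_n}).
\]
For $n=2$, the right adjoint of $\Dec$ is the Artin--Mazur codiagonal, which is given by finite limits in each degree. On bisimplicial sets it receives a natural weak equivalence from the diagonal~\cite{CR,St}. For general $n$, the functor $\Dec$ is a composite of two-variable d\'ecalages, so its right adjoint is an iterated codiagonal. Since the diagonal preserves levelwise weak equivalences, this right adjoint again receives a natural sectionwise weak equivalence from the diagonal. We let $WG$ be its value at $\Ner G$.

\begin{lemma}\label{lem:dec}
For a hypercover $U$, morphisms $U\to WG$ correspond bijectively to $n$-fold functors $\square\tr U\to G$, naturally in $U$ and $G$.
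\end{lemma}
\begin{proof}
Let $D^m$ be the discrete set of vertices of $\Delta^m$. For $0\le k\le n$ put
\[
U^{(k)}_{m_1,\dots,m_n}=U(D^{m_1}*\dots*D^{m_k}*\Delta^{m_{k+1}}*\dots*\Delta^{m_n}).
\]
Restriction gives levelwise epimorphisms $\Dec U=U^{(0)}\to\dots\to U^{(n)}$.

In each variable $U^{(n)}$ is a \v Cech nerve, so it is the nerve of an $n$-fold equivalence relation with cells $U(D^1*\dots*D^1)$. The complex $D^1*\dots*D^1$ is the union of $2^n$ facets $\Delta^N$. Any two facets are joined by a chain of adjacent ones, all containing their intersection. So a map from this complex is a family of $2^n$ simplices which agree along the faces of codimension one. This is precisely a cube of $\tr U$. Hence $U^{(n)}=\Ner\square\tr U$.

It remains to show that every morphism $U^{(k-1)}\to\Ner G$ factors through $U^{(k)}$. Fix all indices but the $k$-th. We get a morphism $\varphi$ from a simplicial sheaf $Y_m=U(K*\Delta^m*L)$ to the nerve of a groupoid. Two edges of $Y$ with the same end points form, together with a degenerate edge, an element of $U(K*\partial\Delta^2*L)$. This element lifts locally to $Y_2$. So $\varphi$ takes the same value on the two edges. A simplex in the nerve of a groupoid is determined by its vertices and edges. Hence $\varphi$ factors through the epimorphisms $Y_m\to U(K*D^m*L)$. The factorisations are unique, and therefore compatible with all simplicial operators.
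\end{proof}

\begin{lemma}\label{lem:rep}
Every $n$-extension $E$ of sheaves receives a morphism from an $n$-extension $F$ over $Z$ in $\C$.
\end{lemma}
\begin{proof}
Start with $F_\emptyset=Z$ and use induction on $|J|$. The object $M=\lim_{I\subsetneq J}F_I$ of $\C/Z$ maps to $\lim_{I\subsetneq J}E_I$. The morphism from $E_J$ to this limit is an epimorphism of sheaves. So there is a regular epimorphism $F_J\to M$ in $\C/Z$ over which the map lifts to $E_J$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} F.~Afsa and T.~Van der Linden, \emph{Higher \v Cech derived functors via Galois theory}, arXiv:2610.32507.
\bibitem{Barr} M.~Barr, \emph{Exact categories}, Lecture Notes in Math., vol.~236, Springer, 1971, pp.~1--120.
\bibitem{BB} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Kluwer, 2004.
\bibitem{Bo} D.~Bourn, \emph{Baer sums and fibered aspects of Mal'cev operations}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{40} (1999), 297--316.
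\bibitem{Br} K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.
\bibitem{Bul} A.~Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General Algebra \textbf{13} (2001), 41--54.
\bibitem{BCD} M.~Bullejos, A.~M. Cegarra, and J.~Duskin, \emph{On cat$^n$-groups and homotopy types}, J. Pure Appl. Algebra \textbf{86} (1993), 135--154.
\bibitem{CKP} A.~Carboni, G.~M. Kelly, and M.~C. Pedicchio, \emph{Some remarks on Maltsev and Goursat categories}, Appl. Categ. Structures \textbf{1} (1993), 385--421.
\bibitem{CPP} A.~Carboni, M.~C. Pedicchio, and N.~Pirovano, \emph{Internal graphs and internal groupoids in Mal'cev categories}, CMS Conf. Proc. \textbf{13} (1992), 97--109.
\bibitem{CR} A.~M. Cegarra and J.~Remedios, \emph{The relationship between the diagonal and the bar constructions on a bisimplicial set}, Topology Appl. \textbf{153} (2005), 21--51.
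\bibitem{Du} J.~Duskin, \emph{Simplicial methods and the interpretation of ``triple'' cohomology}, Mem. Amer. Math. Soc., no.~163, 1975.
\bibitem{Ev} T.~Everaert, \emph{Higher central extensions in Mal'tsev categories}, Appl. Categ. Structures \textbf{22} (2014), 961--979.
\bibitem{EGoV} T.~Everaert, J.~Goedecke, and T.~Van der Linden, \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, J. Algebra \textbf{371} (2012), 132--155.
\bibitem{EGV} T.~Everaert, M.~Gran, and T.~Van der Linden, \emph{Higher Hopf formulae for homology via Galois theory}, Adv. Math. \textbf{217} (2008), 2231--2267.
\bibitem{EV} T.~Everaert and T.~Van der Linden, \emph{A note on double central extensions in exact Mal'tsev categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{51} (2010), 143--153.
\bibitem{Gl} P.~G. Glenn, \emph{Realization of cohomology classes in arbitrary exact categories}, J. Pure Appl. Algebra \textbf{25} (1982), 33--105.
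\bibitem{Gr99} M.~Gran, \emph{Internal categories in Mal'cev categories}, J. Pure Appl. Algebra \textbf{143} (1999), 221--229.
\bibitem{Gr04} M.~Gran, \emph{Applications of categorical Galois theory in universal algebra}, Fields Inst. Commun. \textbf{43} (2004), 243--280.
\bibitem{GGV} M.~Gran, J.~R.~A. Gray, and V.~Volpe, \emph{A characterization of central extensions relative to $n$-nilpotent objects}, arXiv:2610.17389.
\bibitem{HV} M.~Hartl and T.~Van der Linden, \emph{The ternary commutator obstruction for internal crossed modules}, Adv. Math. \textbf{232} (2013), 571--607.
\bibitem{Jan} G.~Janelidze, \emph{What is a double central extension?}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{32} (1991), 191--201.
\bibitem{JK} G.~Janelidze and G.~M. Kelly, \emph{Galois theory and a general notion of central extension}, J. Pure Appl. Algebra \textbf{97} (1994), 135--161.
\bibitem{Lo} J.-L. Loday, \emph{Spaces with finitely many non-trivial homotopy groups}, J. Pure Appl. Algebra \textbf{24} (1982), 179--202.
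\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.
\bibitem{Op} J.~Opr\v sal, \emph{A relational description of higher commutators in Mal'cev varieties}, Algebra Universalis \textbf{76} (2016), 367--383.
\bibitem{Ped} M.~C. Pedicchio, \emph{A categorical approach to commutator theory}, J. Algebra \textbf{177} (1995), 647--657.
\bibitem{PV} G.~Peschke and T.~Van der Linden, \emph{The Yoneda isomorphism commutes with homology}, J. Pure Appl. Algebra \textbf{220} (2016), 495--517.
\bibitem{ReV} F.~Renaud and T.~Van der Linden, \emph{A symmetric approach to higher coverings in categorical Galois theory}, arXiv:2206.00949.
\bibitem{RV12} D.~Rodelo and T.~Van der Linden, \emph{Higher central extensions via commutators}, Theory Appl. Categ. \textbf{27} (2012), 189--209.
\bibitem{RV16} D.~Rodelo and T.~Van der Linden, \emph{Higher central extensions and cohomology}, Adv. Math. \textbf{287} (2016), 31--108.
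\bibitem{SV19} C.~S. Simeu and T.~Van der Linden, \emph{On the ``three subobjects lemma'' and its higher-order generalisations}, arXiv:1904.00161.
\bibitem{SV21} C.~S. Simeu and T.~Van der Linden, \emph{On the ternary commutator, I: Exact Mal'tsev categories}, Theory Appl. Categ. \textbf{36} (2021).
\bibitem{St} D.~Stevenson, \emph{D\'ecalage and Kan's simplicial loop group functor}, Theory Appl. Categ. \textbf{26} (2012), 768--787.
\end{thebibliography}

\end{document}
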